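\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem*{mainresult}{Main Result}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\clZ}{{\mathcal Z}}
\newcommand{\clQ}{{\mathcal Q}}
\newcommand{\bfx}{{\mathbf x}}
\newcommand{\rmD}{{\mathrm D}}
\newcommand{\rmd}{{\mathrm d}}
\newcommand{\ex}{{\mathrm e}}
\newcommand{\p}{\partial}
\newcommand{\ddt}{\tfrac{\rmd}{\rmd t}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diver}{div}

\begin{document}
\title[Point sensors for Navier--Stokes flows with no-slip walls]
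{Polynomially many point sensors for Navier--Stokes flows with no-slip walls:
determining nodes and passive drifters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\sc MSC2020}: 35Q30, 37L30, 93B53, 93C20.}

\begin{abstract}
It is shown that $O(G^2)$ nodal values determine the long-time behavior of a
two-dimensional Navier--Stokes flow in a bounded domain with no-slip walls, where $G$
is the Grashof number. Earlier bounds were exponential in a power of $G$; the new one
has the order known for determining modes. An explicit observer with $O(G^2\log G)$
point sensors is shown to converge exponentially from every initial guess. The sensors
can also be passive drifters released at random. In that case a number of the same
order gives the error estimate with high probability, on each time window $[T,2T]$ for
a general flow and for all large times for a statistically stationary one. The proofs
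combine a monotone output injection with a commutator estimate for the square root of
the Stokes operator.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
We study how many point sensors are needed to recover a viscous incompressible flow
confined by solid walls. The velocity $u=u(t,x)\in\bbR^2$ solves
\begin{subequations}\label{sys-u}
\begin{align}
 &\tfrac{\p}{\p t}u-\Delta u+(u\cdot\nabla)u+\nabla p=f,\qquad \diver u=0,\qquad
 u|_{\p\Omega}=0,\label{NS}\\
 &w=\clZ u\coloneqq\bigl(u(t,x_1),\dots,u(t,x_N)\bigr)\in\bbR^{2N},\label{output}
\end{align}
\end{subequations}
in a bounded connected open set $\Omega\subset\bbR^2$ with smooth boundary. The units
are chosen so that the viscosity and the first eigenvalue of the Stokes operator $A$
are equal to $1$. The size of the force is then measured by the \emph{Grashof number},
that is, by a constant $G\ge1$ such that
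\begin{equation}\label{Grashof}
 |f(t)|_{L^2(\Omega)}\le G\quad\text{for almost every }t>0.
\end{equation}
The initial state is not known. What is known is the output $w$ of $N$ sensors placed
at the points $x_j\in\Omega$.

Following Foias and Temam \cite{FT84}, the points $x_1,\dots,x_N$ are called
\emph{determining nodes} if any two solutions $u_1,u_2$, with forces $f_1,f_2$ as in
\eqref{Grashof}, satisfy
\begin{equation}\label{determining}
 |f_1-f_2|_{L^2(\Omega)}+|\clZ(u_1-u_2)|\to0
 \quad\Longrightarrow\quad |u_1-u_2|_{L^2(\Omega)}\to0,\qquad\text{as }t\to+\infty.
\end{equation}
Our first goal is a bound, polynomial in $G$, on the number of such nodes.

The second goal is to construct the flow from $w$. For this we use the observer
\begin{subequations}\label{sys-v}
\begin{align}
 &\dot v+Av+B(v,v)=f-\lambda(1+\ell A^{1/2})^{-1}\clZ^*(\clZ v-w),&&v(0)=v_0,\label{sys-v-a}\\
 &\dot\ell=1-\bigl(N+\kappa|\nabla v|_{L^2(\Omega)}^2\bigr)\ell,&&\ell(0)=1/N.\label{sys-v-b}
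\end{align}
\end{subequations}
Here $B$ is the convection term, $\lambda\ge1$ is a gain, and $\kappa$ is a constant
depending only on $\Omega$, fixed in \eqref{kappa}. The guess $v_0\in\rmD(A^{1/4})$ is
arbitrary. For a prescribed rate $\mu>0$, we want the error $z\coloneqq v-u$ to satisfy
\begin{equation}\label{goal}
 |z(t)|_{L^2(\Omega)}\le\sqrt2\,\ex^{-\mu t}|A^{1/4}z(0)|_{L^2(\Omega)},
 \qquad t\ge t_0\coloneqq1+|A^{1/4}v_0|_{L^2(\Omega)}^2.
\end{equation}

In \eqref{sys-v} the sensors are allowed to move. The case of interest is that of
\emph{passive drifters},
\begin{equation}\label{drifters}
 \dot x_j(t)=u(t,x_j(t)),\qquad 1\le j\le N.
\end{equation}
Then $w=(\dot x_1,\dots,\dot x_N)$, so the only measured data are the $N$ paths.

\begin{mainresult}
There is a constant $C$, depending only on $\Omega$, with the following properties.
\begin{enumerate}
\item[(i)] Let $d^{-2}\ge CG^2$ and consider a square grid of side $d$. Every finite
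subset of $\Omega$ that meets each grid cell contained in $\Omega$ is a set of
determining nodes. In particular, $O(G^2)$ nodes are determining.
\item[(ii)] Let $N\ge2$ and $N\ge C(G^2+\mu)\log(\lambda N)$. Then \eqref{goal} holds
for $N$ evenly spread fixed sensors and every $v_0$.
\item[(iii)] Let $0<\delta<1$, $N\ge2$, and $N\ge C(G^2+\mu)\log(\lambda N/\delta)$.
Let $N$ drifters be released at independent, uniformly distributed points. For each
$T\ge t_0$, with probability at least $1-\delta$, estimate \eqref{goal} holds on
$[T,2T]$. If the flow is statistically stationary, then with probability at least
$1-\delta$ it holds for all $t\ge t_0$.
\end{enumerate}
In {\rm(ii)} and {\rm(iii)} the flow is supposed to be past its initial transient,
as in Assumption~\ref{A:u}.
\end{mainresult}

The placement in (ii) and the stationarity in (iii) are made precise in
Section~\ref{S:appl}. For fixed $\lambda$, $\mu$, and $\delta$, both (ii) and (iii)
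require $O(G^2\log G)$ sensors as $G\to+\infty$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{On the form of the injection operator}\label{sS:inj}
Our starting point is an idea of Rodrigues and Seifu \cite{RS22}, preceded by
\cite{Rod21} for averaging sensors. They take as injection the adjoint of the output
operator with respect to the scalar product in which the error is measured. For the
norm $|A^{1/2}z|_{L^2}$ this gives $-\lambda A^{-1}\clZ^*\clZ z$. Such a term
contributes exactly $-\lambda|\clZ z|^2$ to the energy balance. Stability is thereby
reduced to a Poincar\'e-like inequality, whose constant is governed by the functions
that vanish at the sensors. The use of other powers of $A$ is suggested in
\cite[Sect.~7]{RS22}.

With no-slip walls the difficulty is the choice of the norm. At the level of $L^2$, the
dissipation does not control point values. At the level of $W^{1,2}$, the usual
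estimates of the convection term involve quantities for which only exponential bounds
are known. We work halfway, with $|A^{1/4}z|_{L^2}$. Lemma~\ref{L:comm} shows that,
despite the walls, this norm grows at a rate controlled by the energy dissipation of the
two flows being compared. That dissipation is $O(G^2)$ on average, and (i) follows.

The estimate $v$ does not obey the same dissipation bound, because the injection
supplies energy to it. For the observer we therefore measure the error by
$|z|_{L^2}^2+\ell|A^{1/4}z|_{L^2}^2$, and let \eqref{sys-v-b} lower the weight $\ell$
whenever $|\nabla v|_{L^2}$ is large. The matching injection is the one in
\eqref{sys-v-a}. With the Stokes eigenpairs $(\alpha_n,e_n)$ and
$a=(a_1,\dots,a_N)\in(\bbR^2)^N$, it is computed from
\[
 (1+\ell A^{1/2})^{-1}\clZ^*a
 =\sum_{n\ge1}\frac{\sum_{j=1}^Na_j\cdot e_n(x_j)}{1+\ell\alpha_n^{1/2}}\,e_n.
\]
In two dimensions a small weight costs only a factor $\log(1/\ell)$ in the
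Poincar\'e-like inequality. Moreover, the injection has the right sign wherever the
sensors are. It is thus enough that they be well spread \emph{on average in time}, and
this is what allows us to treat drifters.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Motivation and literature}
Determining modes were introduced by Foias and Prodi \cite{FP67}, and determining nodes
by Foias and Temam \cite{FT84}. Nodes are the closer to what an experiment measures.
Under periodic boundary conditions the two notions have the same bound: Jones and Titi
\cite{JT93} proved that $O(G)$ modes, nodes, or volume elements are determining; see
also \cite{IT06}.

With no-slip walls the picture has been different. There, $O(G^2)$ modes are determining
\cite[Ch.~III]{FMRT01}, and polynomial bounds extend to other functionals that are
continuous on $W^{1,2}$ \cite{HT97}. Point evaluations are not of this kind. The
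arguments for nodes in \cite{FT84} and \cite[Ch.~III]{FMRT01} rely on bounds for strong
solutions, and the classical bounds have the size $\exp(CG^4)$. To the best of our
knowledge, no polynomial bound on the number of determining nodes has been obtained in
this setting. Part (i) of the Main Result closes the gap between nodes and modes, with no
logarithmic loss.

The same gap appears in continuous data assimilation. The nudging algorithm of Azouani,
Olson, and Titi \cite{AOT14} needs $O(G\log G)$ nodal values on the torus, and $O(G^2)$
modes or local averages with no-slip walls. For nodal values with no-slip walls, the
available conditions go again through the exponential bounds; see, for instance,
\cite{FLT16}. The abstract theorem of \cite{RS22} also depends on bounds for the strong
norms of the reference state, and it is semiglobal. Part (ii) is global and its sensor
count is polynomial.

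Recovering a flow from the paths of drifters is known as Lagrangian data assimilation
\cite{IKJ02}. The associated Bayesian inverse problem is well posed \cite{CDRS09}. For
linear Gaussian flows with finitely many modes, the filtering problem was analyzed by
Chen, Majda, and Tong \cite{CMT14}, who make use of the fact that the uniform
distribution of tracers is preserved by the flow. We use this fact as well. For the
Navier--Stokes equations, nudging with Lagrangian sensors has been studied numerically in
\cite{CMB20,FLV22}. Convergence is proved in \cite{BBJ23} for an observation window that
is made to sweep the domain quickly. Drifters cannot be steered, and we know of no
earlier convergence theorem for them. Part (iii) gives one, and
Theorem~\ref{T:torus} gives its analogue on the torus with $O(G\log G)$ drifters.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Functional formulation}
Let $H$ and $V$ be the closures, in $L^2(\Omega)^2$ and in $W^{1,2}(\Omega)^2$, of the
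smooth compactly supported divergence-free fields. The Stokes operator $A$ has domain
$\rmD(A)=V\cap W^{2,2}(\Omega)^2$. Its eigenfunctions $e_n$ are smooth up to the boundary
and form an orthonormal basis of $H$, with eigenvalues $1=\alpha_1\le\alpha_2\le\cdots$;
see \cite{Tem01}. For $s\in\bbR$ we set
\[
 H_s\coloneqq\rmD(A^{s/2}),\qquad |z|_s^2\coloneqq\sum_{n\ge1}\alpha_n^s(z,e_n)^2 .
\]
Thus $|z|_0=|z|_{L^2}$, $|z|_1=|\nabla z|_{L^2}$, and $|z|_s$ is nondecreasing and
log-convex in $s$. By interpolation, $H_s\hookrightarrow W^{s,2}(\Omega)^2$ for
$0\le s\le2$. In particular $H_{1/2}\hookrightarrow L^4(\Omega)^2$. For $s>1$, the
elements of $H_s$ are continuous on $\overline\Omega$ and vanish on $\p\Omega$, so
$\clZ\colon H_s\to\bbR^{2N}$ and $\clZ^*\colon\bbR^{2N}\to H_{-s}$ are bounded, uniformly
in the positions of the sensors.

We write
\[
 \langle B(v,y),g\rangle=b(v,y,g)\coloneqq\int_\Omega\bigl((v\cdot\nabla)y\bigr)\cdot g\,\rmd x,
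\]
and recall that $b(v,y,y)=0$ for $v,y\in V$. After absorbing the gradient part of $f$ in
the pressure, \eqref{NS} becomes
\begin{equation}\label{NS-abs}
 \dot u+Au+B(u,u)=f,\qquad f(t)\in H.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Contents and notation}
Section~\ref{S:assum} lists the hypotheses on the flow and on the sensors.
Section~\ref{S:error} contains the two deterministic stability theorems. The Main Result
is deduced from them in Section~\ref{S:appl}. Drifters on the torus are treated in
Section~\ref{S:torus}, and Section~\ref{S:final} states what remains open.

The letters $c$ and $C$ denote positive constants that depend only on $\Omega$ and may
change from line to line. Constants with a subscript also depend only on $\Omega$, and
are fixed. Time averages are written
$\av{g}{t}\coloneqq\frac1t\int_0^tg(s)\,\rmd s$. For $\ell>0$ we put
\[
 M_\ell\coloneqq1+\ell A^{1/2},\qquad E_\ell(z)\coloneqq|z|_0^2+\ell|z|_{1/2}^2,\qquad
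 D_\ell(z)\coloneqq|z|_1^2+\ell|z|_{3/2}^2 .
\]
Finally, $\curl y=\p_1y_2-\p_2y_1$ and $\nabla^\perp=(-\p_2,\p_1)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Assumptions}\label{S:assum}
The first hypothesis says that the flow has entered the usual absorbing set. We recall in
Section~\ref{sS:satisf} that, for a suitable $C_0\ge1$, every solution satisfies it after
a shift of the time origin.

\begin{assumption}\label{A:u}
The force satisfies \eqref{Grashof}, and $u$ is a strong solution of \eqref{NS-abs} on
$[0,+\infty)$ with $u(0)\in V$ and
\[
 |u(t)|_0^2\le2G^2,\qquad\int_t^{t+1}|u(s)|_2^2\,\rmd s\le\exp(C_0G^4),
 \qquad\text{for all }t\ge0.
\]
\end{assumption}

The energy inequality $\ddt|u|_0^2+|u|_1^2\le G^2$ then gives
\begin{equation}\label{dissip}
 \int_s^t|u(r)|_1^2\,\rmd r\le(2+t-s)G^2,\qquad t\ge s\ge0.
\end{equation}

\begin{assumption}\label{A:x}
We have $N\ge2$ and $\lambda\ge1$, and the vector of sensor positions
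$\bfx=(x_1,\dots,x_N)\colon[0,+\infty)\to\Omega^N$ is measurable.
\end{assumption}

No spacing of the sensors is assumed. Instead, we attach a number to each configuration.
For $d>0$, the \emph{cells} are the squares $d(i+[0,1)^2)$, $i\in\bbZ^2$. For an integer
$k\ge1$, the \emph{$k$-blocks} are the squares $kd(i+[0,1)^2)$; each consists of $k^2$
cells. A cell is \emph{blind} if it is contained in $\Omega$ and contains no sensor. The
\emph{gap index} of a configuration $\bfx\in\Omega^N$ is
\begin{equation}\label{gap}
 k_d(\bfx)\coloneqq\min\{k\ge1\mid\text{every $k$-block has at most $k^2/2$ blind cells}\}.
\end{equation}
At most $|\Omega|/d^2$ cells lie in $\Omega$, so $k_d$ is a bounded Borel function. Note
that $k_d(\bfx)=1$ if, and only if, there is no blind cell. For the observer we shall use
\begin{equation}\label{dN}
 d_N\coloneqq2\,(|\Omega|/N)^{1/2},\qquad k(t)\coloneqq k_{d_N}(\bfx(t)).
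\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Exponential decay of the error}\label{S:error}
The first theorem compares two Navier--Stokes flows.

\begin{theorem}\label{T:nodes}
There is a constant $C_1$ such that the following holds. Let $(u_1,f_1)$ and $(u_2,f_2)$
satisfy Assumption~\ref{A:u}. Let $\mu>0$ and $d^{-2}\ge C_1(G^2+\mu)$, and let the
sensors be fixed, with $k_d(\bfx)=1$. Then $z=u_1-u_2$ satisfies, for all $t\ge0$,
\[
 |z(t)|_{1/2}^2\le\ex^{C_1G^2}\Bigl(\ex^{-2\mu t}|z(0)|_{1/2}^2
 +\int_0^t\ex^{-2\mu(t-s)}\bigl(d^{-1}|\clZ z(s)|^2+2|f_1(s)-f_2(s)|_0^2\bigr)\rmd s\Bigr).
\]
\end{theorem}

The second one concerns the observer, with arbitrary motion of the sensors.

\begin{theorem}\label{T:obs}
There are constants $c_2$ and $C_2$ such that, under Assumptions~\ref{A:u}
and~\ref{A:x}, the following holds. For every $v_0\in H_{1/2}$, system \eqref{sys-v} has
a unique global solution with
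\[
 v\in C([0,+\infty),H_{1/2})\cap L^2_{\rm loc}([0,+\infty),H_{3/2}),\qquad
 \dot v\in L^2_{\rm loc}([0,+\infty),H_{-1/2}).
\]
With $k$ as in \eqref{dN}, the error $z=v-u$ satisfies, for all
$t\ge t_0=1+|v_0|_{1/2}^2$,
\begin{equation}\label{obs-est}
 |z(t)|_0^2\le2|z(0)|_{1/2}^2\,
 \exp\Bigl(-t\Bigl[\frac{c_2N}{\av{k^2}{t}+\log(\lambda NG)}-C_2G^2\Bigr]\Bigr).
\end{equation}
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Auxiliary results}
On the torus the next inequality follows from one integration by parts. With walls we
must also estimate the pressure in $Ay=-\Delta y+\nabla p$, the Stokes pressure of
\cite{LLP07}. We do so by duality with a Neumann problem, a familiar device for pressure
estimates (cf.~\cite{NS03}). What matters is that the exponents can be chosen scale
invariant.

\begin{lemma}\label{L:press}
For all $v\in V$ and $y\in\rmD(A)$ we have $|b(v,y,Ay)|\le C|v|_1|y|_1|y|_2$.
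\end{lemma}
\begin{proof}
Since $b$ is continuous on $V\times\rmD(A)\times H$, we may suppose that $v$ is smooth
and compactly supported and that $y$ is a finite sum of eigenfunctions. Write
$Ay=-\Delta y+\nabla p$ with $\int_\Omega p=0$. Integrating by parts, with summation over
repeated indices, and using $\diver v=\diver y=0$, we get
\[
 b(v,y,Ay)=\int_\Omega\p_mv_j\,\p_jy_i\,\p_my_i\,\rmd x-\int_\Omega p\,\p_iv_j\,\p_jy_i\,\rmd x .
\]
Hence $|b(v,y,Ay)|\le C|v|_1|\nabla y|_{L^4}(|\nabla y|_{L^4}+|p|_{L^4})$. The
Ladyzhenskaya inequality gives $|\nabla y|_{L^4}^2\le C|y|_1|y|_2$, so it remains to
prove that
\begin{equation}\label{pL4}
 |p|_{L^4}^2\le C|y|_1|y|_2 .
\end{equation}

Let $\phi\in C^\infty(\overline\Omega)$ have zero mean, and let $q$ be the zero-mean
solution of $\Delta q=\phi$, $\p_nq|_{\p\Omega}=0$. Elliptic regularity gives
$|q|_{W^{2,4/3}}\le C|\phi|_{L^{4/3}}$. Put $\zeta=\curl y$, so that
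$\Delta y=\nabla^\perp\zeta$. As $Ay\in H$ is orthogonal to gradients,
\[
 \int_\Omega p\phi=-\int_\Omega\nabla p\cdot\nabla q
 =-\int_\Omega\nabla^\perp\zeta\cdot\nabla q
 =\int_\Omega\nabla\zeta\cdot\nabla^\perp q
 =\int_{\p\Omega}\zeta\,\nabla^\perp q\cdot n .
\]
The trace theorem in $W^{1,1}(\Omega)$, applied to $|g|^2$, reads
$|g|_{L^2(\p\Omega)}^2\le C\int_\Omega|g|(|g|+|\nabla g|)$. Together with the embedding
$W^{1,4/3}(\Omega)\hookrightarrow L^4(\Omega)$, it yields
\[
 |\zeta|_{L^2(\p\Omega)}^2\le C|y|_1|y|_2,\qquad
 |\nabla q|_{L^2(\p\Omega)}^2\le C|\nabla q|_{L^4}|\nabla q|_{W^{1,4/3}}\le C|\phi|_{L^{4/3}}^2 .
\]
Thus $|\int_\Omega p\phi|\le C(|y|_1|y|_2)^{1/2}|\phi|_{L^{4/3}}$. Since $p$ has zero
mean, \eqref{pL4} follows by duality.
\end{proof}

We now lower the order by half a derivative. In the resulting bound the field $v$ enters
only through its gradient in $L^2$, as it does in the $L^2$ energy estimate.

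\begin{lemma}\label{L:comm}
There is a constant $C_b$ such that, for all $v\in V$ and $z\in H_{3/2}$,
\[
 |b(v,z,A^{1/2}z)|+|b(z,v,A^{1/2}z)|\le C_b|v|_1|z|_{1/2}|z|_{3/2}.
\]
\end{lemma}
\begin{proof}
The second term is at most $|z|_{L^4}|v|_1|A^{1/2}z|_{L^4}$, and
$H_{1/2}\hookrightarrow L^4(\Omega)^2$ gives the claim for it. By the same embedding the
first term is continuous on $V\times H_{3/2}$, so we may suppose that $z$ is a finite sum
of eigenfunctions.

For $\sigma>0$ let $y_\sigma\coloneqq\sigma^2(A+\sigma^2)^{-1}z$. Then
\[
 z-y_\sigma=A(A+\sigma^2)^{-1}z=\sigma^{-2}Ay_\sigma,\qquad
 A^{1/2}z=\frac2\pi\int_0^\infty(z-y_\sigma)\,\rmd\sigma,
\]
where we used $\int_0^\infty\alpha(\alpha+\sigma^2)^{-1}\rmd\sigma=\frac\pi2\alpha^{1/2}$.
Because $b(v,z-y_\sigma,z-y_\sigma)=0$, we have
\[
 b(v,z,z-y_\sigma)=b(v,y_\sigma,z-y_\sigma)=\sigma^{-2}b(v,y_\sigma,Ay_\sigma).
\]
By Lemma~\ref{L:press} and the Cauchy--Schwarz inequality,
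\[
 |b(v,z,A^{1/2}z)|\le C|v|_1\Bigl(\int_0^\infty\sigma^{-2}|y_\sigma|_1^2\,\rmd\sigma\Bigr)^{1/2}
 \Bigl(\int_0^\infty\sigma^{-2}|y_\sigma|_2^2\,\rmd\sigma\Bigr)^{1/2}.
\]
Finally, $\int_0^\infty\sigma^2(\alpha+\sigma^2)^{-2}\rmd\sigma=\frac\pi4\alpha^{-1/2}$
shows that $\int_0^\infty\sigma^{-2}|y_\sigma|_s^2\,\rmd\sigma=\frac\pi4|z|_{s-1/2}^2$.
We apply this with $s=1$ and $s=2$.
\end{proof}

The constant in \eqref{sys-v-b} is
\begin{equation}\label{kappa}
 \kappa\coloneqq2C_b^2 .
\end{equation}

The last lemma is a quantitative counterpart of the Poincar\'e-like inequality of
\cite[Sect.~3.1]{RS22}. Its logarithm has the same origin as the one in the
Brezis--Gallouet inequality \cite{BG80}.

\begin{lemma}\label{L:poinc}
Let $d>0$, $\ell>0$, $\bfx\in\Omega^N$, and $k=k_d(\bfx)$. For all $z\in H_{3/2}$,
\begin{equation}\label{poinc-log}
 |z|_0^2\le Cd^2\Bigl(\bigl(k^2+\log(\ex+d/\ell)\bigr)D_\ell(z)+|\clZ z|^2\Bigr).
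\end{equation}
If $k=1$, then also
\begin{equation}\label{poinc-fixed}
 |z|_{3/2}^2+d^{-1}|\clZ z|^2\ge c\,d^{-2}|z|_{1/2}^2 .
\end{equation}
\end{lemma}
\begin{proof}
Put $\Lambda\coloneqq\log(\ex+d/\ell)$. Let $\clQ$ be the set of cells that meet $\Omega$
and are not blind. Each $Q\in\clQ$ contains a point $x_Q$ that is a sensor or lies on
$\p\Omega$. Since $z$ vanishes on $\p\Omega$,
\begin{equation}\label{xQ}
 \sum_{Q\in\clQ}|z(x_Q)|^2\le|\clZ z|^2 .
\end{equation}

We need an inequality of Plancherel--P\'olya type. If $g\in L^2(\bbR^2)$ has Fourier
transform supported in $\{|\xi|\le K\}$, with $K\ge1/d$, then
\begin{equation}\label{sampling}
 \sum_{Q\in\clQ}\ \sup_{|x-x_Q|\le2/K}|g(x)|^2\le CK^2|g|_{L^2(\bbR^2)}^2 .
\end{equation}
Indeed, on a disk $U$ of radius $2/K$ the scaled Sobolev inequality gives
$\sup_U|g|^2\le C\sum_{i=0}^2K^{2-2i}|\nabla^ig|_{L^2(U)}^2$. The disks have bounded
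overlap, because their radius is at most $2d$ and their centers lie in distinct cells.
Lastly, $|\nabla^ig|_{L^2(\bbR^2)}\le K^i|g|_{L^2(\bbR^2)}$.

Fix a linear extension operator that is bounded from $W^{m,2}(\Omega)$ to
$W^{m,2}(\bbR^2)$ for $m=1,2$, and let $\varphi$ be the extension of $z$. By
interpolation, $|\varphi|_{W^{s,2}(\bbR^2)}\le C|z|_s$ for $1\le s\le2$. Write
$\varphi=\sum_{n\ge0}\varphi_n$, where $\varphi_0$ carries the frequencies $|\xi|\le1/d$
and $\varphi_n$, $n\ge1$, the frequencies $2^{n-1}/d<|\xi|\le2^n/d$. The series converges
uniformly, because $\varphi\in W^{3/2,2}(\bbR^2)^2$. By \eqref{sampling} with $K=2^n/d$
and the Cauchy--Schwarz inequality,
\begin{align*}
 \sum_{Q\in\clQ}|(\varphi-\varphi_0)(x_Q)|^2
 &\le C\Bigl(\sum_{n\ge1}|\nabla\varphi_n|_{L^2}\Bigr)^2\\
 &\le C\sum_{n\ge1}\frac1{1+2^n\ell/d}\;\sum_{n\ge1}(1+2^n\ell/d)|\nabla\varphi_n|_{L^2}^2
 \le C\Lambda D_\ell(z).
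\end{align*}
With \eqref{xQ}, this gives $\sum_Q|\varphi_0(x_Q)|^2\le2|\clZ z|^2+C\Lambda D_\ell(z)$.
On $Q$ we have
$|\varphi_0|\le|\varphi_0(x_Q)|+2d\sup_{|x-x_Q|\le2d}|\nabla\varphi_0(x)|$, and
\eqref{sampling} applies to $\nabla\varphi_0$ with $K=1/d$. Since also
$|\varphi-\varphi_0|_{L^2}\le d|\nabla\varphi|_{L^2}$, we arrive at
\begin{equation}\label{seen}
 \sum_{Q\in\clQ}|z|_{L^2(Q\cap\Omega)}^2\le Cd^2\bigl(\Lambda D_\ell(z)+|\clZ z|^2\bigr).
\end{equation}

Now extend $z$ by zero, which gives an element of $W^{1,2}(\bbR^2)^2$. In a $k$-block $R$,
the union $S$ of the cells that are not blind satisfies $|S|\ge|R|/2$. The Poincar\'e
inequality in the square $R$ therefore gives
\[
 |z|_{L^2(R)}^2\le C\bigl(|z|_{L^2(S)}^2+k^2d^2|\nabla z|_{L^2(R)}^2\bigr).
\]
Summing over the blocks and using \eqref{seen}, we obtain \eqref{poinc-log}.

For \eqref{poinc-fixed}, take $k=1$ and $\ell=d$ in \eqref{poinc-log}. By
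$|z|_1^2\le|z|_0^{2/3}|z|_{3/2}^{4/3}$ and the Young inequality, the term
$Cd^2|z|_1^2$ can be absorbed, which leaves
$|z|_0^2\le Cd^3(|z|_{3/2}^2+d^{-1}|\clZ z|^2)$. We conclude with
$|z|_{1/2}^2\le|z|_0^{4/3}|z|_{3/2}^{2/3}\le d^{-1}|z|_0^2+d^2|z|_{3/2}^2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Proof of Theorem~\ref{T:nodes}}
The difference solves
\[
 \dot z+Az+B(u_1,z)+B(z,u_2)=f_1-f_2 .
\]
We test with $2A^{1/2}z$ and use Lemma~\ref{L:comm} and $|z|_1\le|z|_{3/2}$, to find
\begin{align*}
 \ddt|z|_{1/2}^2+2|z|_{3/2}^2
 &\le2C_b(|u_1|_1+|u_2|_1)|z|_{1/2}|z|_{3/2}+2|f_1-f_2|_0|z|_{3/2}\\
 &\le|z|_{3/2}^2+\gamma|z|_{1/2}^2+2|f_1-f_2|_0^2,
\end{align*}
with $\gamma\coloneqq4C_b^2(|u_1|_1^2+|u_2|_1^2)$. By \eqref{poinc-fixed},
\[
 \ddt|z|_{1/2}^2+(cd^{-2}-\gamma)|z|_{1/2}^2\le d^{-1}|\clZ z|^2+2|f_1-f_2|_0^2 .
\]
From \eqref{dissip} we have $\int_s^t\gamma\le8C_b^2G^2(2+t-s)$. We choose
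$C_1\ge16C_b^2$ so large that $d^{-2}\ge C_1(G^2+\mu)$ implies
$cd^{-2}\ge8C_b^2G^2+2\mu$. The Gronwall inequality ends the proof.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Proof of the estimate in Theorem~\ref{T:obs}}\label{sS:proof-obs}
Existence and uniqueness are shown in Section~\ref{sS:exist}. The regularity stated in the
theorem makes $|v|_s^2$ and $|z|_s^2$ locally absolutely continuous for
$s\in\{0,\frac12\}$, and justifies the energy identities below. From \eqref{sys-v-b} we
see that $0<\ell\le1/N$.

\smallskip\noindent
\emph{Step 1. The error.} We have
\[
 \dot z+Az+B(v,z)+B(z,u)=-\lambda M_\ell^{-1}\clZ^*\clZ z .
\]
We test with $2M_\ell z$. Since
$\langle M_\ell^{-1}\clZ^*\clZ z,M_\ell z\rangle=|\clZ z|^2$ and $b(v,z,z)=0$,
\begin{align*}
 &\ddt E_\ell(z)+2D_\ell(z)+2\lambda|\clZ z|^2\\
 &\qquad=\dot\ell|z|_{1/2}^2-2\ell b(v,z,A^{1/2}z)-2\ell b(z,u,A^{1/2}z)-2b(z,u,z).
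\end{align*}
By \eqref{sys-v-b}, Lemma~\ref{L:comm}, \eqref{kappa}, and the Ladyzhenskaya inequality,
\begin{align*}
 \dot\ell|z|_{1/2}^2&\le\tfrac12|z|_1^2+\tfrac12|z|_0^2-\kappa\ell|v|_1^2|z|_{1/2}^2,\\
 2\ell|b(v,z,A^{1/2}z)|&\le\tfrac12\ell|z|_{3/2}^2+\kappa\ell|v|_1^2|z|_{1/2}^2,\\
 2\ell|b(z,u,A^{1/2}z)|&\le\tfrac12\ell|z|_{3/2}^2+\kappa\ell|u|_1^2|z|_{1/2}^2,\\
 2|b(z,u,z)|&\le\tfrac12|z|_1^2+C|u|_1^2|z|_0^2 .
\end{align*}
The two terms containing $v$ cancel. As $\lambda\ge1$, it follows that
\begin{equation}\label{dE}
 \ddt E_\ell(z)+D_\ell(z)+|\clZ z|^2\le C(1+|u|_1^2)E_\ell(z).
\end{equation}
Next, $E_\ell(z)\le2|z|_0^2+\ell^2|z|_1^2$ and $\ell\le1/N$. Moreover
$\log(\ex+d_N/\ell)\le C+\log(1/\ell)$ and $k\ge1$. So \eqref{poinc-log}, with $d=d_N$,
gives
\[
 E_\ell(z)\le\frac CN\bigl(k^2+\log(1/\ell)\bigr)\bigl(D_\ell(z)+|\clZ z|^2\bigr).
\]
We insert this in \eqref{dE} and integrate. We then use \eqref{dissip}, and the Jensen
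inequality for $r\mapsto1/r$ and for the logarithm. For $t\ge1$ the result is
\begin{equation}\label{pre-est}
 |z(t)|_0^2\le2|z(0)|_{1/2}^2
 \exp\Bigl(-t\Bigl[\frac{cN}{\av{k^2}{t}+\log\av{1/\ell}{t}}-CG^2\Bigr]\Bigr).
\end{equation}

\smallskip\noindent
\emph{Step 2. A polynomial bound for the observer.} We test \eqref{sys-v-a} with
$2M_\ell v$. As in Step~1,
\[
 \dot\ell|v|_{1/2}^2-2\ell b(v,v,A^{1/2}v)\le|v|_{1/2}^2+\tfrac12\ell|v|_{3/2}^2\le D_\ell(v).
\]
Further, $2(f,M_\ell v)\le4G|v|_1\le\frac12|v|_1^2+8G^2$ and
$-2(\clZ v-w)\cdot\clZ v\le\frac12|w|^2$. Hence
\begin{equation}\label{dEv}
 \ddt E_\ell(v)+\tfrac12D_\ell(v)\le8G^2+\tfrac12\lambda|w|^2
 \le8G^2+\tfrac12\lambda N|u|_{L^\infty}^2 .
\end{equation}
We use the Brezis--Gallouet inequality \cite{BG80} in the form
\[
 |u|_{L^\infty}^2\le C\bigl(|u|_1^2\log\sigma+\sigma^{-2}|u|_2^2\bigr),\qquad\sigma\ge\ex,
\]
which is obtained by splitting the Fourier integral of an extension of $u$ at
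$|\xi|=\sigma$. We take $\sigma=\exp(C_0G^4)$. Assumption~\ref{A:u} and \eqref{dissip}
give $\av{|u|_{L^\infty}^2}{t}\le CG^6$ for $t\ge1$. Integrating \eqref{dEv}, we obtain
\begin{equation}\label{avv}
 \av{|v|_1^2}{t}\le4t^{-1}|v_0|_{1/2}^2+C\lambda NG^6\le C\lambda NG^6,\qquad t\ge t_0 .
\end{equation}

\smallskip\noindent
\emph{Step 3. The weight.} Dividing \eqref{sys-v-b} by $\ell$, we find
$1/\ell=\ddt\log\ell+N+\kappa|v|_1^2$. Since $\ell(t)\le\ell(0)$, estimate \eqref{avv}
gives, for $t\ge t_0$,
\[
 \av{1/\ell}{t}\le N+\kappa\av{|v|_1^2}{t}\le C\lambda NG^6 .
\]
Therefore $\log\av{1/\ell}{t}\le C\log(\lambda NG)$, and \eqref{obs-est} follows from
\eqref{pre-est}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{On the well-posedness of the observer}\label{sS:exist}
Fix $T>0$. In this subsection the constants may depend on all the data.

Let $(v_n,\ell_n)$ be the Galerkin approximation of \eqref{sys-v} in the span of
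$e_1,\dots,e_n$. This space is invariant under $M_\ell$, so \eqref{dEv} holds for
$(v_n,\ell_n)$. Hence $\int_0^T|v_n|_1^2$ is bounded, and \eqref{sys-v-b} gives
\[
 \frac1N\ge\ell_n(t)\ge\frac1N\exp\Bigl(-\int_0^T(N+\kappa|v_n|_1^2)\,\rmd s\Bigr)\ge c>0,
 \qquad 0\le t\le T .
\]
By \eqref{dEv} again, $v_n$ exists on $[0,T]$ and is bounded in
$L^\infty((0,T),H_{1/2})\cap L^2((0,T),H_{3/2})$. We have
$|B(y,y)|_{-1/2}\le C|y|_{1/2}|y|_1$ and $|M_\ell^{-1}\clZ^*a|_{-1/2}\le C|a|/\ell$, so
$\dot v_n$ is bounded in $L^2((0,T),H_{-1/2})$. By the Aubin--Lions lemma, a subsequence
converges weakly in these spaces and strongly in $L^2((0,T),H_{5/4})$ to some $v$. Then
$\clZ v_n\to\clZ v$ in $L^2(0,T)$ and $|v_n|_1^2\to|v|_1^2$ in $L^1(0,T)$, so that
$\ell_n$ converges uniformly. We can pass to the limit in every term, and obtain a
solution with the stated regularity.

Let $(v,\ell)$ and $(\tilde v,\tilde\ell)$ be two solutions, and put $y=v-\tilde v$ and
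$\eta=\ell-\tilde\ell$. Both weights are bounded away from zero on $[0,T]$. Hence, as
operators in any $H_s$, $M_\ell^{-1}A^{1/2}$ has norm at most $C$ and
$(M_\ell^{-1}-M_{\tilde\ell}^{-1})A^{1/2}$ has norm at most $C|\eta|$. Testing the
equation for $y$ with $2A^{1/2}y$ and using Lemma~\ref{L:comm}, we get
\begin{align*}
 \ddt|y|_{1/2}^2+2|y|_{3/2}^2&\le C(|v|_1+|\tilde v|_1)|y|_{1/2}|y|_{3/2}
 +C|y|_{5/4}^2+C|\eta|\,|\clZ\tilde v-w|\,|y|_{3/2},\\
 \ddt\eta^2&\le C|\eta|\,|y|_{1/2}|v+\tilde v|_{3/2}.
\end{align*}
By $|y|_{5/4}^2\le|y|_{1/2}^{1/2}|y|_{3/2}^{3/2}$ and the Young inequality, the function
$Y=|y|_{1/2}^2+\eta^2$ satisfies $\dot Y\le gY$ for some $g\in L^1(0,T)$. Since $Y(0)=0$,
the two solutions coincide. This completes the proof of Theorem~\ref{T:obs}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Fixed sensors and passive drifters}\label{S:appl}

\subsection{Satisfiability of Assumption~\ref{A:u}}\label{sS:satisf}
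This is classical; see \cite[Ch.~III, Sect.~2]{Tem97}. A solution with $u(0)\in H$ is
strong for $t>0$ and satisfies $|u(t)|_0^2\le\ex^{-t}|u(0)|_0^2+G^2$. Hence
$|u(t)|_0^2\le2G^2$ from some time $t_1$ on. The uniform Gronwall lemma, applied to
\[
 \ddt|u|_1^2+|u|_2^2\le2G^2+C|u|_0^2|u|_1^4,
\]
gives $|u(t)|_1^2+\int_t^{t+1}|u|_2^2\le\exp(C_0G^4)$ for $t\ge t_1+1$. So
Assumption~\ref{A:u} holds for $u(t_1+1+\cdot)$. If $f$ does not depend on time, it holds
with no shift for every solution in the global attractor.

\subsection{Fixed sensors}
We prove parts (i) and (ii) of the Main Result.

For (i), let $u_1,u_2$ be as in \eqref{determining}. After a shift in time, both satisfy
Assumption~\ref{A:u}. The hypothesis on the nodes means that $k_d(\bfx)=1$, with
coordinates adapted to the grid. If $d^{-2}\ge2C_1G^2$, Theorem~\ref{T:nodes} applies with
$\mu=1$, and the right-hand side of its estimate tends to zero. For $d^{-2}=2C_1G^2$, one
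node in each cell contained in $\Omega$ makes at most $2C_1|\Omega|G^2$ nodes.

In (ii), \emph{evenly spread} means that each cell of side $d_N$ contained in $\Omega$
has a sensor. This can be arranged, since there are at most $N/4$ such cells. Then
$k\equiv1$. For $C$ large, the condition on $N$ implies $N\ge G$, so
$\av{k^2}{t}+\log(\lambda NG)\le4\log(\lambda N)$. The bracket in \eqref{obs-est} is then
at least $2\mu$, which gives \eqref{goal}.

\subsection{Drifters}
First we check that \eqref{drifters} is well posed. The space $W^{2,2}(\bbR^2)$ embeds
into the log-Lipschitz functions, and $u(t)$ vanishes on $\p\Omega$. Hence the extension
of $u$ by zero is divergence free and log-Lipschitz in space, with a constant that is
locally integrable in time. Such a field generates a unique flow of homeomorphisms
preserving the Lebesgue measure; see \cite[Ch.~3]{BCD11} and also \cite{DR09}. This flow
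fixes the points outside $\Omega$, so it maps $\Omega$ onto itself. Consequently:
\begin{equation}\label{iid}
 \text{if the $x_j(0)$ are independent and uniform in $\Omega$, so are the $x_j(t)$, for each $t\ge0$.}
\end{equation}
We shall need no information on the correlations between different times.

\begin{lemma}\label{L:random}
Let $x_1,\dots,x_N$, $N\ge2$, be independent and uniformly distributed in $\Omega$. Then
$\bbE\exp(k_{d_N}(\bfx)^2/8)\le N$.
\end{lemma}
\begin{proof}
A cell contained in $\Omega$ has probability $d_N^2/|\Omega|=4/N$. So $r$ given cells are
all blind with probability at most $\ex^{-4r}$. If $k_{d_N}(\bfx)>m\ge1$, some $m$-block
has more than $m^2/2$ blind cells. At most $N/4$ blocks contain a cell lying in $\Omega$,
and each block has $2^{m^2}$ sets of cells. Thus
\[
 \bbP(k_{d_N}(\bfx)>m)\le\tfrac N4\,2^{m^2}\ex^{-2m^2}\le\tfrac N4\,\ex^{-m^2}.
\]
Since $(m+1)^2\le4m^2$, the expectation is at most
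$\ex^{1/8}+\frac N4\sum_{m\ge1}\ex^{-m^2/2}\le\ex^{1/8}+\frac N4\le N$.
\end{proof}

Part (iii) of the Main Result consists of items (a) and (b) below.

\begin{theorem}\label{T:drift}
There is a constant $C_3$ such that the following holds. Let $\mu>0$, $\lambda\ge1$,
$0<\delta<1$, $N\ge2$, and
\begin{equation}\label{Ndrift}
 N\ge C_3(G^2+\mu)\log(\lambda N/\delta).
\end{equation}
Let the sensors follow \eqref{drifters} from independent uniformly distributed points,
and let $v$ solve \eqref{sys-v} with any $v_0\in H_{1/2}$.
\begin{enumerate}
\item[(a)] If $u$ satisfies Assumption~\ref{A:u} and $T\ge t_0$, then with probability at
least $1-\delta$ estimate \eqref{goal} holds for all $t\in[T,2T]$.
\item[(b)] Let $f$ be independent of time. Let $u(0)$ be distributed according to any
invariant probability measure of \eqref{NS-abs}, independently of $\bfx(0)$. Then with
probability at least $1-\delta$ estimate \eqref{goal} holds for all $t\ge t_0$.
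\item[(c)] Let $u$ satisfy Assumption~\ref{A:u}, and let $\tau>0$ be arbitrary. Suppose
that the drifters are replaced by a new independent release at each time $n\tau$,
$n\ge1$. Then, almost surely, \eqref{goal} holds for all large enough $t$.
\end{enumerate}
\end{theorem}
\begin{proof}
For $C_3$ large, \eqref{Ndrift} implies $N\ge G$. At any time $t\ge t_0$ such that
\begin{equation}\label{goodtime}
 \av{k^2}{t}\le16\log(N/\delta),
\end{equation}
we then have $\av{k^2}{t}+\log(\lambda NG)\le18\log(\lambda N/\delta)$. The bracket in
\eqref{obs-est} is at least $\frac1{18}c_2C_3(G^2+\mu)-C_2G^2\ge2\mu$, so \eqref{goal}
holds at that time. It is thus enough to verify \eqref{goodtime}. Put
$F(t)\coloneqq\exp(k(t)^2/8)$. By \eqref{iid}, Lemma~\ref{L:random}, and the Jensen
inequality,
\begin{equation}\label{jensen}
 \bbE F(t)\le N,\qquad\av{k^2}{t}\le8\log\av{F}{t}.
\end{equation}

(a) By the Fubini theorem and the Markov inequality, $\av{F}{2T}\le N/\delta$ with
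probability at least $1-\delta$. On this event
$\av{k^2}{t}\le2\av{k^2}{2T}\le16\log(N/\delta)$ for all $t\in[T,2T]$.

(b) An invariant probability measure $\mathfrak m$ is carried by the global attractor
\cite[Ch.~IV]{FMRT01}, so Assumption~\ref{A:u} holds almost surely. For each $u(0)$, the
map $\bfx(0)\mapsto\bfx(t)$ preserves the uniform measure on $\Omega^N$. Hence the
semiflow $(u(0),\bfx(0))\mapsto(u(t),\bfx(t))$ preserves the product of $\mathfrak m$
with that measure, and $F$ is a nonnegative stationary process. The maximal ergodic
inequality \cite[Ch.~1]{Kre85} states that
$\bbP(\sup_{t>0}\av{F}{t}>a)\le\bbE F(0)/a$ for all $a>0$. We take $a=N/\delta$ and use
\eqref{jensen}.

(c) The averages of $k^2$ over the intervals $[n\tau,(n+1)\tau)$ are independent and
uniformly bounded. Their means are at most $8\log N$, by \eqref{jensen}. The strong law
of large numbers gives $\limsup_{t\to+\infty}\av{k^2}{t}\le8\log N$ almost surely.
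\end{proof}

\begin{remark}\label{R:horizon}
An interval $[t_0,T]$ is covered by $n=\lceil\log_2T\rceil$ windows as in (a). So
\eqref{goal} holds on all of $[t_0,T]$, with probability at least $1-\delta$, if
\eqref{Ndrift} holds with $\delta/n$ in place of $\delta$. For a general flow and a single
release, the time horizon thus enters the number of drifters only through $\log\log T$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Drifters under periodic boundary conditions}\label{S:torus}
The computations in \cite{FLV22} concern periodic flows. In that case fewer drifters are
needed, and the injection operator of \cite{RS22} can be used as it stands. In this
section $\Omega=(\bbR/2\pi\bbZ)^2$, all fields have zero mean, and the observer is
\begin{equation}\label{sys-v-per}
 \dot v+Av+B(v,v)=f-\lambda A^{-1}\clZ^*(\clZ v-w),\qquad v(0)=v_0\in V .
\end{equation}
The flow satisfies $\ddt|u|_1^2+|u|_2^2\le G^2$. Hence $|u(0)|_1^2\le2G^2$ after a shift
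in time, and then
\begin{equation}\label{palin}
 \av{|u|_2^2}{t}\le3G^2,\qquad t\ge1 .
\end{equation}

\begin{theorem}\label{T:torus}
There is an absolute constant $C_4$ such that the following holds. Assume
\eqref{Grashof} and $|u(0)|_1^2\le2G^2$. Let $\mu>0$, $0<\delta<1$, $\lambda\ge N\ge2$,
and $N\ge C_4(G+\mu)\log(N/\delta)$. Let $N$ drifters be released at independent uniformly
distributed points. Then, for each $t\ge1$, with probability at least $1-\delta$ we have
$|z(t)|_1\le\ex^{-\mu t}|z(0)|_1$ for all $v_0\in V$.
\end{theorem}
\begin{proof}
At a given time, let $n$ be the largest integer such that, when the torus is divided into
$n^2$ equal squares, each square contains a drifter. Then $1\le n\le\sqrt N$. Put
$h=2\pi/n$ and $\xi=N/n^2$, so that $h^2=4\pi^2\xi/N$. On a square $Q$ containing $x_j$,
the scaled Sobolev and Poincar\'e inequalities give
\[
 |z|_{L^2(Q)}^2\le C\bigl(h^2|z(x_j)|^2+h^2|\nabla z|_{L^2(Q)}^2+h^4|\nabla^2z|_{L^2(Q)}^2\bigr).
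\]
We sum over the squares, and use $|z|_1^2\le|z|_0|z|_2$ and $h^{-2}\le\lambda$. With
$D\coloneqq|z|_2^2+\lambda|\clZ z|^2$, we find $|z|_0^2\le Ch^4D$ and
$|z|_1^2\le Ch^2D$. The vorticity equation for $z$ gives
\begin{align*}
 \ddt|z|_1^2+2D&=-2\int_\Omega(z\cdot\nabla\curl u)\curl z\,\rmd x\\
 &\le C|u|_2|z|_0^{1/2}|z|_1|z|_2^{1/2}\le Ch|u|_2|z|_1D^{1/2}\le D+Ch^2|u|_2^2|z|_1^2 .
\end{align*}
This bound is also valid for the Galerkin approximations of the error equation, and
$A^{-1}\clZ^*\clZ$ is bounded from $H_{3/2}$ to $H$. So \eqref{sys-v-per} has a unique
global strong solution, by the usual argument. Integrating and using the Jensen
inequality, we get
\begin{equation}\label{per-est}
 |z(t)|_1^2\le|z(0)|_1^2\exp\Bigl(-t\Bigl[\frac{cN}{\av{\xi}{t}}-\frac CN\av{\xi|u|_2^2}{t}\Bigr]\Bigr).
\end{equation}

Property \eqref{iid} holds on the torus as well. If $n=m$, one of the $(m+1)^2$ squares of
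the next division is empty. Hence, for $1\le m\le\sqrt N$,
\[
 \bbP(n=m)\le(m+1)^2\ex^{-N/(m+1)^2}\le4N\ex^{-N/(4m^2)} ,
\]
and so $\bbE\,\ex^{\xi/4}\le4N^{3/2}\le N^4$ at each time. Put
$a\coloneqq4\log(2N^4/\delta)$. By the Jensen and Markov inequalities, the average of
$\xi$ with respect to any deterministic probability measure on $[0,t]$ exceeds $a$ with
probability at most $\delta/2$. We apply this to the uniform measure and, unless $u$
vanishes on $[0,t]$, to the measure with density proportional to $|u|_2^2$. By
\eqref{palin}, with probability at least $1-\delta$ the bracket in \eqref{per-est} is at
least $cN/a-CG^2a/N$. This is at least $2\mu$ when $C_4$ is large.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Final remarks}\label{S:final}
With no-slip walls, the number of determining nodes now has the same upper bound,
$O(G^2)$, as the number of determining modes. The exponential bound for strong solutions
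plays no role in Theorem~\ref{T:nodes}. In Theorem~\ref{T:obs} it enters the sensor count
only after two logarithms have been taken. We do not prove a lower bound, and we make no
claim that the exponent $2$ is optimal.

The observer needs a factor $\log G$ more sensors than Theorem~\ref{T:nodes}. For fixed
sensors this factor comes from the crude bound \eqref{avv} and from the choice
$\ell\le1/N$. We do not know whether an explicit global observer can avoid it.

For a single release of drifters in a flow that is not statistically stationary, we have
not proved that \eqref{goal} holds on the whole half-line; we have only
Theorem~\ref{T:drift}(a) and Remark~\ref{R:horizon}. A time-dependent flow can gather the
drifters in a small region and keep them there for a long time. An argument based on the
gap index therefore needs some further hypothesis, such as those in items (b) and (c).

Finally, the output has been taken to be exact and continuous in time. Real drifters
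report noisy positions at discrete times, and the extension of Theorem~\ref{T:drift} to
such data is a natural next question.

\end{document}
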